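\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\bbX}{\mathbb X}
\newcommand{\bbY}{\mathbb Y}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbS}{\mathbb S}
\newcommand{\Horb}{H_{\rm orb}}
\newcommand{\cat}{{}^\frown}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\otp}{otp}
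\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Rang}{Rang}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}

\title{Hanf number for bounded orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a group definable in a countable first order theory. The existence of a small $G$-orbit of types over a saturated model is the example behind Newelski's question on the Hanf number for saturation and omission. We show that ZFC does not decide whether the existence of a bounded orbit is independent of the monster model. Consistently it always is, and the corresponding Hanf number takes its least possible value, $\beth_\omega$. On the other hand, we construct one abelian group which has a countable orbit over every model if $V=L$, has no bound on its least orbits if there is a proper class of strongly compact cardinals, and in suitable extensions of $L$ has a bounded orbit in some monsters and not in others. The Hanf number can then exceed any prescribed cardinal.
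\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

\subsection{Background on Results}

Newelski \cite{Ne} asked for the Hanf number of triples $\mathbf t=(T,T_1,p)$, where a model of $\mathbf t$ must satisfy $T_1$, omit $p$, and have a saturated reduct to the vocabulary of $T$. Baldwin and Shelah \cite{BS1} proved that it is essentially the L\"owenheim number of second order logic. The superstable case was treated in \cite{BS2}, and Shelah \cite{Sh} characterized the number for each fixed stable $T$. The lower bounds in these papers use the freedom to code anything into $T_1$. So they do not settle the case from which the question arose, that of bounded orbits. The setting is as follows.

\begin{itemize}
\item $T$ is a complete countable theory with infinite models, and $G$ is a $\emptyset$-definable group.
\item For $M\models T$, the group $G(M)$ acts by left translation on the space $S_G(M)$ of complete types over $M$ concentrating on $G$. Let $o(M)$ be the least cardinality of an orbit. Restricting types shows that $M\prec N$ implies $o(M)\le o(N)$.
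\item For an uncountable strong limit cardinal $\kappa$, a \emph{$\kappa$-monster} is a model into which all models of cardinality $<\kappa$ embed elementarily. This covers the usual conventions. A $\kappa$-monster $M$ \emph{has a bounded orbit} if $o(M)<\kappa$.
\item $\mathfrak C_\kappa$ is the special model of cardinality $\kappa$. It is a $\kappa$-monster, and it is saturated if $\kappa$ is inaccessible.
\item For infinite $\mu$, let $\Horb(\mu)$ be the least $\lambda$ such that for every $(T,G)$, if $o(M)\le\mu$ for all $M$ of cardinality $<\lambda$, then $o(M)\le\mu$ for all $M$. Remark \ref{triple} relates it to the triples $\mathbf t$.
\end{itemize}

We formulate the underlying problem in three parts.

\begin{question}\label{Q}
1) Is the existence of a bounded orbit independent of the monster?

2) If every monster has a bounded orbit, does each have one of cardinality $\le 2^{\aleph_0}$?

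3) What is $\Horb(2^{\aleph_0})$?
\end{question}

For NIP theories, Chernikov and Simon \cite{CS} proved that a bounded orbit exists iff $G$ is definably amenable, so (1) has a positive answer there. Chernikov \cite{Ch} recently showed that in general a bounded orbit does not imply definable amenability, refuting Petrykowski's conjecture. For the action of the automorphism group of the monster, Krupi\'nski, Newelski and Simon \cite{KNS} proved in ZFC, for all theories, that the Ellis group and the boundedness of minimal ideals do not depend on the monster. Bounded orbits turn out to behave differently.

\begin{theorem}\label{main}
If ZFC is consistent, then the positive answers to \ref{Q}(1) and \ref{Q}(2) are independent of ZFC. The inequality $\Horb(2^{\aleph_0})\ge\beth_\omega$ is provable, and equality is consistent. For every cardinal $\lambda$ of $L$ there is a cofinality preserving extension of $L$, with no new subsets of $\lambda$, in which $\Horb(2^{\aleph_0})>\lambda$.
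\end{theorem}

This combines Conclusions \ref{lower}, \ref{negative} and \ref{positive}. All the negative answers come from a single pair $(T,G)$, whose definition does not depend on the universe of sets.

In \S1 we show that least orbit sizes are the same thing as generalized chromatic numbers of definable relations. In \S2 we choose a relation which expresses a partition property of sets of ordinals. This property fails at every ordinal in $L$. It holds at the successor of a strongly compact cardinal, and also after adding Cohen subsets. In \S3 we prove that a large chromatic number cannot be made small by adding any number of Cohen subsets to a suitable cardinal. This lets us make the $\beth$ function outgrow all the witnesses to unboundedness without destroying them.

The closest earlier work on the combinatorial side concerns Taylor's problem for graphs. Komj\'ath and Shelah \cite{KS} proved it consistent that every graph of chromatic number $\ge\aleph_2$ shares its finite subgraphs with graphs of arbitrarily large chromatic number. We use two of their ideas: collapsing a Hanf number to $\omega$, and decomposing a relation into ground model pieces. Their method suffices for the consistency of a positive answer to \ref{Q}(2). It gives no bound on the size of the witnesses, which is what (1) and (3) require. Other borrowed ideas are credited where they are used.

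\subsection{Preliminaries}

\begin{notation}
1) $\|M\|$ is the cardinality of $M$. Structures may have finitely many sorts, and $\mu$ is always an infinite cardinal.

2) An ordinal $\delta$ is a \emph{limit point} of $A$ if $0<\delta=\sup(A\cap\delta)$; we allow $\delta=\sup A$. For $A\subseteq\theta$, the set of limit points below $\theta$ is $\acc(A)$.

3) A forcing is \emph{$\theta$-closed} if descending sequences of length $<\theta$ have lower bounds. $\Add(\theta,I)$ consists of the partial functions from $I\times\theta$ to $2$ of cardinality $<\theta$.
\end{notation}

\begin{fact}[see \cite{EHMR}]\label{comb}
1) (Erd\H os--Rado) $\beth_n(\mu)^+\to(\mu^+)^{n+1}_\mu$.

2) (Hajnal) If $\theta$ is infinite and $|s_\alpha|\le\theta$ for $\alpha<\theta^{++}$, then there is $I\subseteq\theta^{++}$ of cardinality $\theta^{++}$ with $\beta\notin s_\alpha$ for all distinct $\alpha,\beta\in I$.
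\end{fact}

\begin{fact}[Jensen's global square, see {\cite[Ch.~VI]{De}}]\label{square}
If $V=L$, one can assign to every singular limit ordinal $\gamma$ a club $C_\gamma\subseteq\gamma$ of order type $<\gamma$, so that every $\delta\in\acc(C_\gamma)$ is singular and satisfies $C_\delta=C_\gamma\cap\delta$.
\end{fact}

\begin{fact}[Easton, see {\cite[Ch.~15]{Je}} and \cite{Re}]\label{easton}
1) Let $\theta$ be regular, $|\bbP|<\theta$, and $\bbQ$ be $\theta$-closed. Every sequence of ordinals of length $<\theta$ in $V^{\bbP\times\bbQ}$ lies in $V^{\bbP}$. A class product of set forcings which factors in this way, into an initial segment and a tail, for arbitrarily large $\theta$ preserves ZFC and satisfies the same conclusion.

2) In $L$, let $S$ be a definable class of infinite successor cardinals, and let $\bbP_S$ be the Easton product of $\Add(\theta,\theta^{++})$ for $\theta\in S$. Then $\bbP_S$ preserves cofinalities and strong limit cardinals. Every subset of an infinite cardinal $\lambda$ in the extension is added by $\bbP_{S\cap\lambda^+}$. For regular $\lambda$ this factor is $\lambda^+$-c.c.
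\end{fact}

\section{The frame}

We first define the chromatic numbers we need. We then pass from groups to colourings (\ref{tocol}) and from colourings back to groups (\ref{rep}). The lower bound on the Hanf number follows (\ref{lower}).

\begin{definition}
1) For $0<r<\omega$, an \emph{$r$-system}, or just a \emph{system}, is a pair $\bbX=(X,R)$ with $R\subseteq(X\times X)^r$. Members of $X$ are \emph{vertices} and members of $R$ are \emph{edges}.

2) A function $c$ on $X$ \emph{matches} the edge $\langle(x_k,y_k):k<r\rangle$ if $c(x_k)=c(y_k)$ for every $k<r$. It is a \emph{good colouring} if it matches no edge. Let $\chi(\bbX)$ be the least number of colours in a good colouring, or $\infty$ if there is none.

3) A \emph{homomorphism} of $r$-systems is a map of vertices which takes edges to edges. We write $\bbX\preceq\bbY$ if every finite subsystem of $\bbX$ has a homomorphism into $\bbY$.
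\end{definition}

The relation $\preceq$ is transitive, and it is absolute between transitive models of ZFC.

\begin{observation}\label{basic}
1) If $R=\bigcup_{i\in I}R_i$, then $\chi(X,R)\le\prod_{i\in I}\chi(X,R_i)$.

2) Let $\bbY$ be a system $\emptyset$-definable in $T$, let $M\models T$, and let $\bbX\preceq\bbY(M)$. Then $\chi(\bbX)\le\chi(\bbY(N))$ for some $N\models T$ with $\|N\|\le|X|+\aleph_0$.

3) Let $g\subseteq\bbP$ be generic over $V$, and let $(X,R)\in V[g]$ be a system with $X$ an ordinal. Then $R=\bigcup_{p\in g}R_p$ with each $R_p\in V$.
\end{observation}

\begin{proof}
For (1), take the product of good colourings. For (2), compactness and the L\"owenheim--Skolem theorem give $N$ and a homomorphism $\bbX\to\bbY(N)$. For (3), as in \cite[Lemma 9]{KS}, let $R_p$ consist of the tuples which $p$ forces to be edges.
\end{proof}

\begin{claim}\label{tocol}
For every $(T,G)$ there are $\emptyset$-definable systems $\bbX_m$, $m<\omega$, with vertex set $G$, such that for every $M\models T$, the cardinal $o(M)$ is the least number of colours in a colouring which is good for all $\bbX_m(M)$. In particular,
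\[
\sup_m\chi(\bbX_m(M))\le o(M)\le\prod_m\chi(\bbX_m(M)).
\]
\end{claim}

\begin{proof}
Fix $r$ and a finite sequence of formulas $\varphi_l(z,\bar w_l)$. Declare $\langle(x_k,y_k):k<r\rangle$ an edge if, for some parameters $\bar b_l$, no $z\in G$ satisfies
\[
\bigwedge_{k,l}\bigl(\varphi_l(x_kz,\bar b_l)\leftrightarrow\varphi_l(y_kz,\bar b_l)\bigr).
\]
This defines countably many systems. Let $p\in S_G(M)$. If $x_kp=y_kp$ for all $k$, then the displayed formula belongs to $p$, so it is realized in $G(M)$. Hence $x\mapsto xp$ is good for all the systems.

Conversely, let $c$ be good for all of them. The formulas $\varphi(xz,\bar b)\leftrightarrow\varphi(yz,\bar b)$, for $c(x)=c(y)$ and $\bar b$ from $M$, are then finitely satisfiable in $G(M)$. If $p\in S_G(M)$ contains them all, then $xp$ depends only on $c(x)$.
\end{proof}

\begin{remark}\label{triple}
Let $T_1\supseteq T$ say that a new function from $G$ into a new predicate $P$ is good for every $\bbX_m$. Let $p(x)$ say that $x\in P$ differs from each of $\mu$ new constants. The triple $(T,T_1,p)$ has a model of cardinality $\kappa\ge\mu$ iff $T$ has a saturated model $M$ of cardinality $\kappa$ with $o(M)\le\mu$. So $\Horb(\mu)$ is Newelski's Hanf number for these triples, defined so as to ignore gaps in the class of cardinals where saturated models exist.
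\end{remark}

The converse translation uses a generic predicate on a group. As in \cite{Ch}, invariance of a type is witnessed by automorphisms which translate a new generator.

\begin{theorem}[The representation theorem]\label{rep}
Let $M_0$ be a countably infinite structure in a finite vocabulary. Let $\bbX=(X,R)$ be a $\emptyset$-definable system in $M_0$, each edge of which contains a pair with distinct entries. There is a consistent theory $T_0\supseteq\Th(M_0)$, recursive in $\Th(M_0)$, with a new sort $G$ which is an abelian group of exponent $2$, such that for all $M\models T_0$,
\[
o(M)+\aleph_0=\chi(\bbX(M))+\aleph_0.
\]
\end{theorem}

\begin{proof}
Add the sort $(G,+,0)$, a function $x\mapsto[x]$ from $X$ to $G$, and a relation $D\subseteq R\times G$ with fibres $D_e$. For an edge $e=\langle(x_k,y_k):k<r\rangle$, let $W_e$ be the span of the elements $[x_k]+[y_k]$. The theory $T_0$ consists of $\Th(M_0)$ and the following first order schemes.
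\begin{enumerate}
\item[(a)] $G$ is a vector space over $\mathbb F_2$, and $x\mapsto[x]$ is injective with linearly independent range. In particular $W_e\ne0$.
\item[(b)] $D_e$ \emph{splits} every coset of $W_e$, that is, it contains some but not all of its elements.
\item[(c)] Suppose the span of $h_0,\dots,h_{n-1}\in G$ includes no $W_e$. Then for any finitely many formulas $\varphi_l(z,\bar b_l)$ of the full vocabulary, some $z\in G$ satisfies $\varphi_l(z,\bar b_l)\leftrightarrow\varphi_l(z+h_i,\bar b_l)$ for all $l,i$.
\end{enumerate}

\smallskip\noindent\emph{Stage A: the equality.}
Let $M\models T_0$, and let $H$ be the stabilizer of some $p\in S_G(M)$. By (b), $H$ includes no $W_e$. So $x\mapsto[x]+H$ is a good colouring, and $\chi(\bbX(M))\le o(M)$.

Conversely, let $c$ be a good colouring with $\mu$ colours. Regard the colours as a basis of a vector space, and extend $[x]\mapsto c(x)$ to a linear map on $G(M)$. Its kernel $H$ has index $\le\mu$, and $[x]+[y]\in H$ iff $c(x)=c(y)$. Thus $H$ includes no $W_e$. By (c) and compactness $H$ fixes a type, so $o(M)\le\mu$.

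\smallskip\noindent\emph{Stage B: consistency.}
Let $U_0$ be the vector space with basis $X(M_0)$. An \emph{approximation} is a vector space $U\supseteq U_0$ with a relation $D\subseteq R(M_0)\times U$ satisfying (b). Approximations exist. They are closed under unions of chains and under subspaces which include $U_0$.

They also amalgamate. In $U_1\oplus_UU_2$, a coset of $W_e$ which meets $U_i$ lies inside $U_i$, since $W_e\subseteq U_0$. We split the remaining cosets arbitrarily.

A chain of length $\omega_1$ therefore yields an approximation $(G,D)$ with the following property. Whenever $U\subseteq G$ and $U'\supseteq U$ are countable approximations, $U'$ embeds into $G$ over $U$. Consider the isomorphisms over $U_0$ between countable approximations inside $G$, each extended by the identity on $M_0$. They form a back-and-forth system, so they are elementary maps of $M=(M_0,G,D)$.

It remains to check (c) in $M$. Let $U\subseteq G$ be a countable approximation containing the $h_i$ and the parameters of sort $G$. For each edge $e$, choose a linear map $\ell_e:U\to\mathbb F_2$ which vanishes on all $h_i$ but not on $W_e$. Extend $D$ to $U'=U\oplus\langle z\rangle$ by
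\[
z+u\in D_e\iff\ell_e(u)=0\qquad(u\in U).
\]
This is an approximation, so we may assume $U'\subseteq G$. The linear map which fixes $U$ and sends $z$ to $z+h_i$ preserves $D$. Hence $z$ and $z+h_i$ have the same type over $M_0\cup U$.
\end{proof}

\begin{conclusion}\label{lower}
$\Horb(\mu)\ge\beth_\omega(\mu)$.
\end{conclusion}

\begin{proof}
We use the shift graphs of Erd\H os and Hajnal \cite{EH}. For a linear order $I$, let the $1$-system $\bbX_n(I)$ consist of the increasing $(n+1)$-tuples, with an edge from $(x_0,\dots,x_n)$ to $(x_1,\dots,x_{n+1})$ whenever $x_0<\dots<x_{n+1}$.

Suppose $c:\bbX_n(I)\to{}^\nu2$ is good, with $\nu$ infinite. Colour $(x_0,\dots,x_{n+1})$ by a coordinate at which $c(x_0,\dots,x_n)$ and $c(x_1,\dots,x_{n+1})$ differ, together with the value of the former there. This is a good colouring of $\bbX_{n+1}(I)$ with $\nu$ colours. Hence $\chi(\bbX_n(I))\le\mu$ whenever $|I|\le\beth_n(\mu)$.

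By \ref{comb}(1), $\chi(\bbX_n(I))>\mu$ if $I$ includes a long enough well-order. Applying \ref{rep} to $\bbX_n$ in $(\mathbb Q,<)$ gives $\Horb(\mu)>\beth_n(\mu)$.
\end{proof}

\section{Dependence on the monster}

\subsection{The Negative Answers}

\begin{theorem}\label{neg}
There are a complete countable theory $T\in L$ and a $\emptyset$-definable abelian group $G$ of exponent $2$ with the following properties.

1) If $V=L$, then $o(M)\le\aleph_0$ for every $M\models T$.

2) If $\kappa$ is strongly compact and $\mu<\kappa$, then $o(M)>\mu$ for some $M\models T$ with $\|M\|\le2^{\kappa^+}$.

3) In the extension of $L$ by $\bbP_S$ (see \ref{easton}(2)):
\begin{enumerate}
\item[(a)] every $M\models T$ satisfies $o(M)\le2^\rho$, where $\rho=|\bbP_{S\cap\|M\|^+}|+\aleph_0$; moreover $o(M)\le\aleph_0$ if $\|M\|<\min S$;
\item[(b)] if $\theta\in S$ and $2^{\mu^+}<\theta$, then $o(M)>\mu$ for some $M\models T$ with $\|M\|\le2^\theta$.
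\end{enumerate}
\end{theorem}

\begin{proof}
The theory $T$, the structure $M_0$ and the system $\bbX$ are defined in \ref{theT}. Part (1) follows from \ref{translate}(2) and \ref{inL}. Parts (2) and (3)(b) follow from \ref{translate}(1), together with \ref{compact} and \ref{cohen} respectively.

We deduce (3)(a) from (1). By \ref{easton}(2), $\bbX(M)$ has a copy $(X,R)$ on an ordinal in the extension by $\bbP_{S\cap\|M\|^+}$. By \ref{basic}(3), $R$ is a union of at most $\rho$ sets $R_p\in L$. If $\|M\|<\min S$, one set suffices. We have $(X,R_p)\preceq\bbX(M)\preceq\bbX(M_0)$. By \ref{basic}(2) and part (1), applied in $L$, each $(X,R_p)$ has a good colouring with countably many colours. Now use \ref{basic}(1) and \ref{rep}.
\end{proof}

\begin{conclusion}\label{negative}
Let $(T,G)$ be as in \ref{neg}, and work in the extension of $L$ by $\bbP_S$.

1) For every uncountable strong limit $\kappa$, the monster $\mathfrak C_\kappa$ has a bounded orbit iff $S\cap\kappa$ is bounded in $\kappa$.

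2) Let $S=\{\theta\}$ and $\mu^{++}<\theta$. Then $\Horb(\mu)>\theta$. Every $\mathfrak C_\kappa$ has a bounded orbit, but for $\kappa>\theta$ all orbits over $\mathfrak C_\kappa$ have cardinality $>\mu$.

3) Let $S=\{\aleph_4\}$. Then every monster has a bounded orbit, and none has an orbit of cardinality $\le2^{\aleph_0}$.
\end{conclusion}

\begin{proof}
Apply \ref{neg}(3) and the monotonicity of $o$. If $S=\{\theta\}$, then GCH still holds below $\theta$, and $o(M)\le2^{\theta^{++}}$ for all $M$.
\end{proof}

For example, let $\kappa_0<\kappa_1<\kappa_2$ be uncountable limit cardinals of $L$, and let $S$ consist of the successor cardinals between $\kappa_0$ and $\kappa_1$. Then $\mathfrak C_{\kappa_0}$ and $\mathfrak C_{\kappa_2}$ have bounded orbits, while $\mathfrak C_{\kappa_1}$ has none. If the $\kappa_i$ are inaccessible, all three models are saturated. If instead $S$ is a proper class, then $o(M)$ is unbounded. So even the statement ``$o(M)$ is bounded over all models'' is independent of ZFC for this one group.

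\subsection{From Orbits to Sets of Ordinals}

\begin{definition}\label{cross}
1) Let $A,B$ be sets of ordinals. Let $c,c'$ be colourings of the pairs from two ordinals, possibly different. A pair $u<w$ in both domains is \emph{crossing} for $(A,c;B,c')$ if there are $a,a',b,b'$ such that:
\begin{enumerate}
\item[(a)] $u\le a<a'\le w$ and $u\le b<b'\le w$;
\item[(b)] $u\in A\cap B$, the open interval $(a,a')$ misses $B$, and the open interval $(b,b')$ misses $A$;
\item[(c)] $c(a,a')=c(u,w)=c'(u,w)=c'(b,b')$.
\end{enumerate}
The common value in (c) is the \emph{colour} of the pair.

2) For an ordinal $\theta$, the statement $\Cr(\theta,\mu)$ says the following. Given colourings $c_A:[\theta]^2\to\mu$ and $d_{A,B}:\theta\to\mu$ for all $A,B\subseteq\theta$, there are $A,B$ and a crossing pair $u<w$ for $(A,c_A;B,c_B)$ with $d_{A,B}(u)=d_{A,B}(w)$.
\end{definition}

A first order theory cannot say that an order is a well-order. Clause $(\alpha)$ below compensates for this. It is based on the prediction strategy of Hardin and Taylor \cite{HT}, whose errors form a well-ordered set.

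\begin{definition}\label{theT}
1) Let $I$ be a linear order and $F$ a set of functions from $I$ to $I$. Write $\Fix(f)$ for the set of fixed points of $f$. The $10$-system $\bbX(I,F)$ has as its vertex set the disjoint union of $F\times I$, $F^2\times I^2$ and $F^3\times I$.

To form an edge, choose $t,f,g\in F$ and points $u,w,a,a',b,b'\in I$ satisfying \ref{cross}(1)(a),(b) with $A=\Fix(f)$ and $B=\Fix(g)$. For each $v$ among these six points, choose $t_v\in F$ which agrees with $t$ below $v$ and differs from $t$ at $v$. The edge consists of these pairs:
\begin{enumerate}
\item[$(\alpha)$] $\bigl((t,v),(t_v,v)\bigr)$ for each of the six points $v$;
\item[$(\beta)$] $\bigl((t,f,a,a'),(t,f,u,w)\bigr)$, $\bigl((t,f,u,w),(t,g,u,w)\bigr)$ and\\ $\bigl((t,g,u,w),(t,g,b,b')\bigr)$;
\item[$(\gamma)$] $\bigl((t,f,g,u),(t,f,g,w)\bigr)$.
\end{enumerate}

2) Let $M_0$ consist of $(\omega,<)$, the set of eventually zero functions from $\omega$ to $\omega$, and the evaluation map. The system $\bbX$ from (1) is $\emptyset$-definable in $M_0$, once its vertex set is added as a sort. Let $T_0$ and $G$ be given by \ref{rep}. Let $T$ be the completion of $T_0$ obtained by Lindenbaum's procedure from a fixed recursive list of sentences. This definition is absolute.
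\end{definition}

\begin{claim}\label{translate}
1) If $\Cr(\theta,\mu)$ holds, then $o(M)>\mu$ for some $M\models T$ with $\|M\|\le2^{|\theta|}$.

2) If $M\models T$ and $\Cr(\theta,\mu)$ fails for all $\theta<\|M\|^+$, then $o(M)\le\mu$.
\end{claim}

\begin{proof}
1) We have $|\theta|>\mu$, since otherwise the $d_{A,B}$ could be injective. Let $\bbX_\theta=\bbX(\theta,{}^\theta\theta)$. By \ref{basic}(2) and \ref{rep}, it suffices to show that $\bbX_\theta\preceq\bbX(M_0)$ and $\chi(\bbX_\theta)>\mu$.

Given finitely many vertices, let $I_1$ and $F_1$ be the sets of ordinals and functions occurring in them. Let $j$ be an increasing map from $I_1\cup\bigcup_{f\in F_1}f[I_1]$ into $\omega$. For $f\in F_1$ put $f^j(j(x))=j(f(x))$ for $x\in I_1$, and let $f^j$ be zero elsewhere. First differences which lie in $I_1$ are preserved. The fixed points of $f^j$ are those in $j[\Fix(f)\cap I_1]$, and possibly $0$, which lies in no open interval $(a,a')$. So we obtain a homomorphism into $\bbX(M_0)$.

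Now let $c$ colour $\bbX_\theta$ with $\mu$ colours. We define $t\in{}^\theta\theta$ by recursion. Given $t\restriction v$, put
\[
K_\xi=\{c(s,v):s\restriction v=t\restriction v,\ s(v)=\xi\}\qquad(\xi<\theta).
\]
At most $\mu$ of the $K_\xi$ contain a colour which belongs to no other $K_{\xi'}$. Let $t(v)$ be an index $\xi$ which is not of this kind. In the end, for every $v$ there is $t_v$ which first differs from $t$ at $v$ and satisfies $c(t_v,v)=c(t,v)$.

For $A\subseteq\theta$ choose $f_A$ with $\Fix(f_A)=A$. Apply $\Cr(\theta,\mu)$ to
\[
c_A(u,w)=c(t,f_A,u,w),\qquad d_{A,B}(u)=c(t,f_A,f_B,u).
\]
The result, together with the functions $t_v$, is an edge matched by $c$.

2) Write $\bbX(M)=\bbX(I,F)$ and well-order $F$. For $t\in F$ and $v\in I$, let $s_{t,v}$ be the first member of $F$ which agrees with $t$ below $v$. Put
\[
E_t=\{v\in I:s_{t,v}(v)\ne t(v)\}.
\]
If $v<v'$ are in $E_t$, then $s_{t,v}$ strictly precedes $s_{t,v'}$. So $E_t$ is well-ordered, and we identify it with an ordinal $\theta_t<\|M\|^+$. Let $c^t_A,d^t_{A,B}$ witness the failure of $\Cr(\theta_t,\mu)$.

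Colour $(t,v)$ by the truth value of ``$v\in E_t$''. With $A=\Fix(f)\cap E_t$ and $B=\Fix(g)\cap E_t$, colour $(t,f,u,w)$ by $c^t_A(u,w)$ and $(t,f,g,u)$ by $d^t_{A,B}(u)$. Use $0$ where these are undefined.

Suppose an edge is matched, and let $v$ be one of its six points. Since $s_{t,v}=s_{t_v,v}$ and $t(v)\ne t_v(v)$, the point $v$ lies in $E_t$ or in $E_{t_v}$. By $(\alpha)$ it lies in both. Thus all six points lie in $E_t$, and then $(\beta)$ and $(\gamma)$ contradict the choice of $c^t,d^t$. So $\chi(\bbX(M))\le\mu$, and \ref{rep} applies.
\end{proof}

\subsection{Colouring in $L$}

\begin{hypothesis}
In this subsection $V=L$.
\end{hypothesis}

At regular cardinals we use condensation, as in Jensen's proof of $\diamondsuit^+$. At singular ordinals we use global square. The recursion which combines them is a variant of Todorcevic's walks \cite{To}.

\begin{claim}\label{compare}
One can assign a club $C(\gamma,A)\subseteq\gamma$ to every regular uncountable $\gamma$ and $A\subseteq\gamma$ so that the following holds. Suppose $\delta$ is a limit point of each of $A$, $B$, $C(\gamma,A)$ and $C(\gamma',B)$. Then either all large enough members of $C(\gamma,A)\cap\delta$ are limit points of $B$, or all large enough members of $C(\gamma',B)\cap\delta$ are limit points of $A$.
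\end{claim}

\begin{proof}
Choose a continuous increasing chain $\langle N_i:i\le\gamma\rangle$ of elementary submodels of $L_{\gamma^+}$ with $\gamma,A\in N_0$. We require that $|N_i|<\gamma$ for $i<\gamma$, and that the sets $\eta_i=N_i\cap\gamma$ are strictly increasing ordinals. Put $C(\gamma,A)=\{\eta_i:i<\gamma\}$.

Given $\delta$, we have $\delta=\eta_i$ for some limit $i\le\gamma$. By condensation, $N_i$ collapses to some $L_\zeta$. The subsets of $\delta$ in $L_\zeta$ are exactly the sets $Z\cap\delta$ with $Z\in N_i$ and $Z\subseteq\gamma$. In particular $A\cap\delta\in L_\zeta$. Define $\zeta'$ in the same way from $(\gamma',B)$. By symmetry assume $\zeta'\le\zeta$.

Then $B\cap\delta\in L_\zeta$. So $B\cap\delta=Z\cap\delta$ for some $Z\subseteq\gamma$ which belongs to $N_j$ for some $j<i$. The set $Z$ is unbounded in $\gamma$, since otherwise $\sup Z<\eta_j<\delta$. By elementarity, every $\eta_l$ with $j\le l<i$ is a limit point of $Z$, hence of $B$.
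\end{proof}

\begin{definition}\label{walk}
1) Extend the notation $C(\gamma,A)$ to all $\gamma>0$ and $A\subseteq\gamma$. It is $\{\beta\}$ if $\gamma=\beta+1$, it is $\omega$ if $\gamma=\omega$, and it is the club $C_\gamma$ of \ref{square} if $\gamma$ is a singular limit ordinal. In the last case put $\bar\gamma=\otp(C_\gamma)<\gamma$, and define a nondecreasing map $h_\gamma:\gamma\to\bar\gamma$ by $h_\gamma(x)=\otp(C_\gamma\cap(x+1))$.

2) By recursion on $\gamma$ define $c_{\gamma,A}:[\gamma]^2\to{}^{<\omega}2$. Let $u<w<\gamma$ and $C=C(\gamma,A)$.
\begin{enumerate}
\item[(a)] If $C\cap(u,w]=\emptyset$, let $\beta$ be the least member of $C$ above $u$, so $\beta>w$. Put $c_{\gamma,A}(u,w)=0\cat c_{\beta,A\cap\beta}(u,w)$.
\item[(b)] If $C\cap(u,w]\ne\emptyset$ and $\gamma$ is a singular limit ordinal, then $h_\gamma(u)<h_\gamma(w)$. Put $c_{\gamma,A}(u,w)=1\cat c_{\bar\gamma,h_\gamma[A]}(h_\gamma(u),h_\gamma(w))$.
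\item[(c)] Otherwise $c_{\gamma,A}(u,w)$ is the empty word.
\end{enumerate}
\end{definition}

\begin{claim}\label{inL}
$\Cr(\theta,\aleph_0)$ fails for every ordinal $\theta$.
\end{claim}

\begin{proof}
Call a set $P$ of pairs $u<w$ of ordinals \emph{short} if it contains no infinite sequence of pairs with $u_0<w_0\le u_1<w_1\le\cdots$. Say that a function $d$ \emph{separates} $P$ if $d(u)\ne d(w)$ for all $(u,w)\in P$.

\begin{enumerate}
\item[$(*)_1$] A short set is separated by a function into $\omega$.
\end{enumerate}
Indeed, let $z_0=0$. As long as possible, let $z_{m+1}$ be the least $w$ such that $(u,w)\in P$ for some $u\ge z_m$. The process stops, since $P$ is short. Given $(u,w)\in P$, take the last $m$ with $z_m\le u$. Then $u<z_{m+1}\le w$. So $d(x)=|\{m:z_m\le x\}|$ works.

\begin{enumerate}
\item[$(*)_2$] Let $A\subseteq\gamma$, $B\subseteq\gamma'$ and $k\in{}^{<\omega}2$. The set $P$ of crossing pairs of colour $k$ for $(A,c_{\gamma,A};B,c_{\gamma',B})$ is separated by a function into $\omega$.
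\end{enumerate}
We prove this by induction on the length of $k$, for all $\gamma,A,\gamma',B$ at once. We may assume $P\ne\emptyset$. Write $C=C(\gamma,A)$ and $C'=C(\gamma',B)$.

\smallskip\noindent\emph{Case 1: $k$ is empty.}
Neither $\gamma$ nor $\gamma'$ is a singular limit ordinal. If one of them is $\omega$, the identity separates $P$. If one of them is $\beta+1$, every pair in $P$ has $w=\beta$, so $P$ is short.

Suppose both are regular and uncountable. We show that $P$ is again short. Otherwise take a sequence $(u_n,w_n)$ as in the definition, with witnesses $a_n,a'_n,b_n,b'_n$ and supremum $\delta$. Both $C$ and $C'$ meet each $(u_n,w_n]$, and $u_n\in A\cap B$. So \ref{compare} applies. By symmetry, assume that all large enough members of $C\cap\delta$ are limit points of $B$. Since $c_{\gamma,A}(a_n,a'_n)$ is empty, $C$ has a member in $(a_n,a'_n]$. This member is not a limit point of $B$, because $B$ misses $(a_n,a'_n)$. For large $n$ this is a contradiction.

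\smallskip\noindent\emph{Case 2: $k=0\cat k'$.}
For $\beta\in C$ and $\beta'\in C'$, both nonzero, let $d_{\beta,\beta'}$ be given by the induction hypothesis for $\beta$, $A\cap\beta$, $\beta'$, $B\cap\beta'$ and $k'$. Put $d(x)=d_{\beta,\beta'}(x)$, where $\beta,\beta'$ are the least members of $C,C'$ above $x$. If one of these does not exist, put $d(x)=0$.

If $(u,w)\in P$, then $\beta$ and $\beta'$ are the same for all $x\in[u,w]$. So $(u,w)$ is crossing of colour $k'$ for the restricted data, with the same witnesses. Hence $d(u)\ne d(w)$.

\smallskip\noindent\emph{Case 3: $k=1\cat k'$.}
Now $C=C_\gamma$ and $C'=C_{\gamma'}$, and both meet $(u,w]$ for every $(u,w)\in P$. Let $\delta$ be the largest common limit point of $C$ and $C'$, or $0$ if there is none. The pairs in $P$ with $u\ge\delta$ form a short set, by the maximality of $\delta$.

By \ref{square}, $C\cap\delta=C'\cap\delta$. So $h_\gamma$ and $h_{\gamma'}$ have the same restriction $h$ to $\delta$. Let $(u,w)\in P$ with $w<\delta$, with witnesses $a,a',b,b'$. We claim that $(h(u),h(w))$ is crossing of colour $k'$ for the data $\bar\gamma$, $h_\gamma[A]$, $\bar\gamma'$, $h_{\gamma'}[B]$, as witnessed by the images of $a,a',b,b'$.

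Clauses (a) and (c) of \ref{cross}(1) follow from \ref{walk}(2)(b). For clause (b), we have $h(u)\in h_\gamma[A]\cap h_{\gamma'}[B]$. Since $h_{\gamma'}$ is nondecreasing and $B$ misses $(a,a')$, the set $h_{\gamma'}[B]$ misses $(h(a),h(a'))$. The same argument applies to $A$.

So the induction hypothesis, composed with $h$, separates the pairs below $\delta$. Use disjoint sets of colours below $\delta$ and from $\delta$ on. This separates all of $P$ and proves $(*)_2$.

\smallskip
Let $K_{\gamma,A}(x)$ be the set of values of $c_{\gamma,A}$ on pairs containing $x$.
\begin{enumerate}
\item[$(*)_3$] $K_{\gamma,A}(x)$ is finite.
\end{enumerate}
This follows by induction on $\gamma$. Let $\beta$ be the least member of $C(\gamma,A)$ above $x$, if there is one. Every nonempty word in $K_{\gamma,A}(x)$ is either $0\cat k$ with $k\in K_{\beta,A\cap\beta}(x)$, or $1\cat k$ with $k\in K_{\bar\gamma,h_\gamma[A]}(h_\gamma(x))$.

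Finally let $A,B\subseteq\theta$, and let $d_k$ be given by $(*)_2$ with $\gamma=\gamma'=\theta$. Put
\[
c_A=c_{\theta,A},\qquad d_{A,B}(x)=\langle d_k(x):k\in K_{\theta,A}(x)\rangle.
\]
Both take values in fixed countable sets. If $u<w$ is crossing of colour $k$, then $k\in K_{\theta,A}(u)\cap K_{\theta,A}(w)$ and $d_k(u)\ne d_k(w)$. So $d_{A,B}(u)\ne d_{A,B}(w)$.
\end{proof}

\subsection{Finding Crossing Pairs}

We no longer assume $V=L$. Put $\nu=(2^{\mu^+})^+$.

\begin{observation}\label{crit}
Let $\theta\ge\nu$ be regular.

1) Suppose that for every family $\langle c_A:A\subseteq\theta\rangle$ there are $Y\subseteq\theta$ of cardinality $\nu$ and sets $Y\subseteq A_\xi\subseteq\theta$, for $\xi<\mu^+$, such that:
\begin{enumerate}
\item[$\oplus$] for all $u<w$ in $Y$ and $\xi\ne\zeta$ there are $u\le a<a'\le w$ with $c_{A_\xi}(a,a')=c_{A_\xi}(u,w)$ and $A_\zeta\cap(a,a')=\emptyset$.
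\end{enumerate}
Then $\Cr(\theta,\mu)$ holds.

2) For every $c:[\theta]^2\to\mu$ there is a club $E(c)\subseteq\theta$ with the following property. If $u<\eta\le w$ are in $E(c)$ and $\eta$ is not a limit point of $B$, then there are $u<a<a'<\eta$ with $c(a,a')=c(u,w)$ and $B\cap(a,a')=\emptyset$.
\end{observation}

\begin{proof}
1) Since $|Y|>2^{\mu^+}$, there are $u<w$ in $Y$ with $d_{A_\xi,A_\zeta}(u)=d_{A_\xi,A_\zeta}(w)$ for all $\xi,\zeta$. Then choose $\xi\ne\zeta$ with $c_{A_\xi}(u,w)=c_{A_\zeta}(u,w)$, and apply $\oplus$ in both directions.

2) Call a colour \emph{recurrent} if it is taken by pairs with arbitrarily large minimum. All pairs above some $\eta_0<\theta$ have recurrent colours. Let $E(c)$ consist of the limit ordinals $\eta\in(\eta_0,\theta)$ such that every recurrent colour occurs inside $(\eta',\eta)$ for every $\eta'<\eta$.
\end{proof}

\begin{claim}\label{compact}
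If $\kappa$ is strongly compact and $\mu<\kappa$, then $\Cr(\kappa^+,\mu)$ holds.
\end{claim}

\begin{proof}
Let $\theta=\kappa^+$, and note that $\nu<\kappa$. Fix a fine $\kappa$-complete ultrafilter on $[\theta]^{<\kappa}$, and let $\langle c_A\rangle$ be given. For $D\subseteq\theta$, let $c^*_D(u,w)$ be the value of $c_{D\cap x}(u,w)$ for almost all $x$. Define clubs for $\xi<\mu^+$ by
\[
D_\xi=\theta\cap\bigcap_{\zeta<\xi}\acc(E_\zeta),\qquad E_\xi=D_\xi\cap E(c^*_{D_\xi}).
\]
Let $E=\bigcap_\xi E_\xi$. Choose $Y\subseteq E$ of cardinality $\nu$, with $\kappa$ points of $E$ between any two of its members.

We choose $A_\xi\subseteq D_\xi$ of cardinality $<\kappa$ by recursion. At stage $\xi$ put
\[
B=D_{\xi+1}\cup\bigcup_{\zeta<\xi}A_\zeta.
\]
This set will include every $A_\zeta$ with $\zeta\ne\xi$. For $u<w$ in $Y$, the interval $(u,w)$ contains $\kappa$ points of $E_\xi\setminus\acc(E_\xi)$. None of them is a limit point of $D_{\xi+1}$, and fewer than $\kappa$ are limit points of $\bigcup_{\zeta<\xi}A_\zeta$. So \ref{crit}(2) gives $u<a<a'<w$ with $B\cap(a,a')=\emptyset$ and $c^*_{D_\xi}(a,a')=c^*_{D_\xi}(u,w)$.

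By fineness and $\kappa$-completeness there is $x\supseteq Y$ such that $c_{D_\xi\cap x}$ agrees with $c^*_{D_\xi}$ on $[Y]^2$ and on all the chosen pairs $\{a,a'\}$. Put $A_\xi=D_\xi\cap x$. Then $\oplus$ holds.
\end{proof}

\begin{claim}\label{cohen}
In the extension of $L$ by $\bbP_S$, if $\theta\in S$ and $2^{\mu^+}<\theta$, then $\Cr(\theta,\mu)$ holds.
\end{claim}

\begin{proof}
Let $\langle c_A\rangle$ be given. For $\alpha<\theta^{++}$, let $A^\alpha$ be the closure in $\theta$ of the $\alpha$-th Cohen subset of $\theta$, and let $E^\alpha=E(c_{A^\alpha})$. By \ref{easton}(2), $E^\alpha$ lies in the extension by $\bbP_{S\cap\theta}\times\Add(\theta,s_\alpha)$, for some $s_\alpha\in L$ of cardinality $\le\theta$. By \ref{comb}(2) there is a set $I$ of $\mu^+$ indices with $\beta\notin s_\alpha$ for all distinct $\alpha,\beta\in I$.

For such $\alpha,\beta$, the $\beta$-th Cohen set is generic over a model containing $E^\alpha$. Any condition can be extended by a string of zeros running past an arbitrarily large point of $E^\alpha$. Hence $E^\alpha\setminus A^\beta$ is unbounded in $\theta$. Choose $Y$ of cardinality $\nu$ inside the club
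\[
\bigcap_{\alpha\in I}A^\alpha\ \cap\bigcap_{\alpha\ne\beta\in I}\acc(E^\alpha\setminus A^\beta).
\]
Then $Y\subseteq E^\alpha$ for $\alpha\in I$. Between any two points of $Y$ there is a point of $E^\alpha\setminus A^\beta$, and it is not a limit point of the closed set $A^\beta$. By \ref{crit}(2), the sets $A^\alpha$ for $\alpha\in I$ satisfy $\oplus$.
\end{proof}

\section{Consistency of absoluteness}

\subsection{The Positive Answers}

\begin{theorem}\label{pos}
There is a class forcing extension $W$ of $L$, satisfying ZFC, in which the following hold.

1) Let $\bbX$ be a system with $\chi(\bbX)>2^{\aleph_0}$. For every $\mu$ there is $\bbX'\preceq\bbX$ with fewer than $\beth_\omega(\mu)$ vertices and $\chi(\bbX')>\mu$.

2) For every $(T,G)$, either $o(M)\le2^{\aleph_0}$ for all $M\models T$, or for every $\mu$ there is $M\models T$ with $\|M\|<\beth_\omega(\mu)$ and $o(M)>\mu$.
\end{theorem}

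\begin{proof}
Part (1) is proved in \S\ref{model}. For (2), suppose $o(M)>2^{\aleph_0}$. By \ref{tocol}, some $\bbX_m(M)$ has chromatic number $>2^{\aleph_0}$. Apply (1) to it, and then \ref{basic}(2) and \ref{tocol}.
\end{proof}

\begin{conclusion}\label{positive}
In $W$, the following are equivalent for every $(T,G)$:
\begin{enumerate}
\item[(a)] some monster has a bounded orbit;
\item[(b)] every monster has a bounded orbit;
\item[(c)] every model has an orbit of cardinality $\le2^{\aleph_0}$.
\end{enumerate}
Moreover, $\Horb(\mu)=\beth_\omega(\mu)$ for all $\mu\ge2^{\aleph_0}$.
\end{conclusion}

\begin{proof}
If $\kappa$ is a strong limit and $\mu<\kappa$, then $\beth_\omega(\mu)\le\kappa$. Now use \ref{pos}(2), the monotonicity of $o$, and \ref{lower}.
\end{proof}

\subsection{Overlapping Supports}

In a Cohen extension the colour of a vertex depends on a small set of coordinates. We need to control how these sets overlap along an edge. Higher-dimensional $\Delta$-systems (see \cite{LH}) do this when the vertices are all the $n$-tuples from a large set, but an arbitrary system has no such structure. Our substitute is \ref{overlap}. For a single pair, results of this kind are due to Halevi, Kaplan and Shelah \cite[\S4]{HKS}.

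\begin{definition}
1) Let $s_k,t_k$, for $k<r$, be functions from an infinite cardinal $\sigma$ to the ordinals. The family $\langle(s_k,t_k):k<r\rangle$ is \emph{$n$-tame} if:
\begin{enumerate}
\item[(a)] $s_k(\xi)\mapsto t_k(\xi)$ is a well defined increasing bijection from $\Rang(s_k)$ onto $\Rang(t_k)$;
\item[(b)] in the graph which joins $s_k(\xi)$ to $t_k(\xi)$ for all $k,\xi$, every component has at most $n$ points.
\end{enumerate}

2) An $r$-system $(X,R)$ is \emph{$(\sigma,n)$-robust} if the following holds. For every $d:X\to\mathcal P(\sigma)$ and every assignment of functions $s_x:\sigma\to\mathrm{Ord}$ to the vertices, there is an edge $\langle(x_k,y_k):k<r\rangle$ matched by $d$ such that $\langle(s_{x_k},s_{y_k}):k<r\rangle$ is $n$-tame.
\end{definition}

Tameness is preserved by restricting all the functions to a common subset of $\sigma$. So robustness is preserved when $\sigma$ decreases.

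\begin{claim}\label{overlap}
Let $\sigma=\sigma^{\aleph_0}$ be infinite and let $\lambda$ be an ordinal. There is a colouring $h$ of ${}^\sigma\lambda$ with $2^\sigma$ colours such that every finite family of pairs $(s_k,t_k)$ with $h(s_k)=h(t_k)$ is $n$-tame for some $n$.
\end{claim}

\begin{proof}
For each relevant ordinal $\delta$ of cofinality $\omega$, fix an increasing cofinal sequence $\langle\delta[m]:m<\omega\rangle$. Call a set $Z$ of ordinals \emph{full} if it is closed under suprema of $\omega$-sequences and under the partial functions $\delta\mapsto\delta[m]$. Every set of cardinality $\le\sigma$ is included in a full set of cardinality $\le\sigma$.

An \emph{isomorphism} of full sets preserves the order and these partial functions. By fullness it also preserves suprema of $\omega$-sequences.

\smallskip\noindent\emph{Stage A: finiteness.}
Let $\Pi$ be a finite set of isomorphisms between full sets, closed under inverses. Let $\Gamma$ be the locally finite graph which joins $z$ to $\pi(z)$ for $\pi\in\Pi$. We show that all components of $\Gamma$ are finite. Connectedness of a set refers to the induced subgraph, and $O'$ is the set of all limit points of $O$.

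\begin{enumerate}
\item[$(*)$] If $O$ is infinite and connected, then every component of $O'$ is infinite.
\end{enumerate}
The set $O$ is countable, so the members of $O'$ have cofinality $\omega$. Suppose $C$ is a finite component of $O'$. For $\pi\in\Pi$ let $O_\pi=\{z\in O\cap\dom\pi:\pi(z)\in O\}$. Choose $m_0$ so large that the intervals $[\delta[m_0],\delta)$, for $\delta\in C$, are pairwise disjoint, and such an interval meets $O_\pi$ only if $\delta$ is a limit point of $O_\pi$. For $m\ge m_0$ put
\[
O_m=O\cap\bigcup_{\delta\in C}\bigl[\delta[m],\delta[m+1]\bigr).
\]

Suppose $z\in O_\pi$ lies in $[\delta[m],\delta[m+1])$, with $\delta\in C$. Then $\delta$ is a limit point of $O_\pi$. So $\delta\in\dom\pi$ and $\pi(\delta)\in O'$, whence $\pi(\delta)\in C$. Since $\pi$ is an isomorphism, $\pi(z)\in O_m$. Thus each $O_m$ is closed under adjacency in $O$. But the $O_m$ are pairwise disjoint and infinitely many are nonempty. This contradicts the connectedness of $O$ and proves $(*)$.

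Now suppose that $\Gamma$ has an infinite component. Consider the nonempty compact sets of ordinals all of whose components are infinite. By $(*)$ there is one.

The intersection of a chain of such sets is another. It is nonempty by compactness. If $z$ belongs to it and $m<\omega$, then every member of the chain contains a simple path of length $m$ starting at $z$. There are only finitely many such paths in $\Gamma$, so one of them lies in all members.

By Zorn's lemma there is a minimal such set $K$. Let $O$ be a component of $K$. By $(*)$, $O'\subseteq K$ is again such a set, and it omits $\min O$. This is a contradiction.

\smallskip\noindent\emph{Stage B: a uniform bound.}
Fix a nonprincipal ultrafilter $\mathcal U$ on $\omega$. Identify $\lambda^\omega/\mathcal U$ with a set of ordinals by an arbitrary injection. For $s\in{}^\sigma\lambda$ and $\bar\xi\in{}^\omega\sigma$, let
\[
s^*(\bar\xi)=\langle s(\xi_m):m<\omega\rangle/\mathcal U.
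\]
Choose a full set $Z(s)\supseteq\Rang(s^*)$ of cardinality $\le\sigma$. Let $h(s)$ record the relation $\{(\xi,\xi'):s(\xi)\le s(\xi')\}$ and the isomorphism type of $Z(s)$ with a constant for each $s^*(\bar\xi)$. There are at most $2^\sigma$ possibilities.

Suppose $h(s_k)=h(t_k)$ for $k<r$. Clause (a) of tameness holds, so the graph in (b) has degree at most $2r$. If its components have no finite bound, then for each $m$ it has a simple path $z^m_0,\dots,z^m_m$. The elements $z_j=\langle z^m_j:m\ge j\rangle/\mathcal U$, for $j<\omega$, are distinct.

For fixed $j$, the step from $z^m_j$ to $z^m_{j+1}$ uses the same $k$ and the same direction for $\mathcal U$-almost all $m$. Hence $\{z_j,z_{j+1}\}=\{s_k^*(\bar\xi),t_k^*(\bar\xi)\}$ for some $k$ and $\bar\xi$. So the isomorphisms $Z(s_k)\to Z(t_k)$ generate a graph with an infinite component, contrary to Stage A.
\end{proof}

\begin{claim}\label{robust}
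If $\sigma=\sigma^{\aleph_0}$ is infinite and $\chi(\bbX)>2^\sigma$, then $\bbX$ is $(\sigma,n)$-robust for some $n$.
\end{claim}

\begin{proof}
Otherwise choose a counterexample $d^n,\langle s^n_x:x\in X\rangle$ for each $n$. Identify $\omega\times\sigma$ with $\sigma$, and put $s_x(n,\xi)=s^n_x(\xi)$. Let $h$ be as in \ref{overlap}. The colouring $x\mapsto(\langle d^n(x):n<\omega\rangle,h(s_x))$ has at most $2^\sigma$ values, so it matches an edge. The family of pairs $(s_{x_k},s_{y_k})$ of this edge is $n$-tame for some $n$. Then so is the family of pairs $(s^n_{x_k},s^n_{y_k})$, and $d^n$ matches the edge. This is a contradiction.
\end{proof}

\subsection{Adding Cohen Sets}

The point of the next claim is that $\lambda$ may be much larger than the system.

\begin{claim}\label{preserve}
For all $r,n$ there is $N=N(r,n)<\omega$ with the following property. Assume that:
\begin{enumerate}
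\item[(a)] $\bbX$ is a $(\sigma,n)$-robust $r$-system;
\item[(b)] $\theta$ is regular, $\lambda$ is a cardinal, and $\mu\le\sigma=\sigma^\theta<\lambda$;
\item[(c)] $\bbS$ is a forcing of cardinality $\le\sigma$.
\end{enumerate}
Then $\bbS\times\Add(\theta,\lambda)$ forces: if $\beth_N(|\mu|)<|\lambda|$, then $\bbX$ has no good colouring into $\mu$.
\end{claim}

\begin{proof}
Up to isomorphism there are finitely many linear orders of cardinality $\le n$ equipped with $r$ increasing partial self-maps. Let $(J,<,\bar\pi_k)_{k<r}$ be the ordered sum of one copy of each, and let $N=|J|$. Each $\bar\pi_k$ is an increasing partial map on $J$.

Write $\bbP(I)=\bbS\times\Add(\theta,I)$. An injection $s:I\to I'$ induces a complete embedding $\bbP(I)\to\bbP(I')$, and hence a map $\tau\mapsto s\tau$ on names. These maps respect composition.

Suppose some condition forces that $\beth_N(|\mu|)<|\lambda|$ and that $\dot c$ is a good colouring into $\mu$. Move the fewer than $\theta$ coordinates which it mentions into $\bbS$, and restrict $\bbS$ below it. So we may assume that this is forced outright.

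The forcing $\bbP(\lambda)$ is $\sigma^+$-c.c. Hence for each vertex $x$ there are an injection $s_x:\sigma\to\lambda$ and a nice $\bbP(\sigma)$-name $\tau_x$ for an ordinal below $\mu$ such that
\[
\Vdash\dot c(x)=s_x\tau_x.
\]
As $|\bbP(\sigma)|=\sigma$, there are at most $2^\sigma$ such names. By robustness there is an edge $\langle(x_k,y_k):k<r\rangle$ such that $\tau_{x_k}=\tau_{y_k}=:\tau_k$ for all $k$, and the family of pairs $(s_{x_k},s_{y_k})$ is $n$-tame.

Let $U$ be the union of the ranges of these $2r$ functions, and let $\pi_k=s_{y_k}\circ s_{x_k}^{-1}$. For $z\in U$, let $O(z)$ be its component. Each component, with its order and the restrictions of the $\pi_k$, is isomorphic to a summand of $J$. These isomorphisms combine to a map $j:U\to J$. It is injective on each component, and $j(\pi_k(z))=\bar\pi_k(j(z))$ for $z\in\dom\pi_k$.

Fix an injection $b$ from $\{O(z):z\in U\}\times\lambda$ into $\lambda$. For increasing maps $\iota:J\to\lambda$ and $\upsilon:\dom\bar\pi_k\to\lambda$, define injections $e_\iota:U\to\lambda$ and $s_{k,\upsilon}:\sigma\to\lambda$ by
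\[
e_\iota(z)=b\bigl(O(z),\iota(j(z))\bigr),\qquad
s_{k,\upsilon}(\xi)=b\bigl(O(s_{x_k}(\xi)),\upsilon(j(s_{x_k}(\xi)))\bigr).
\]
Since $\pi_k$ preserves components, we have
\begin{equation}\tag{$*$}
e_\iota\circ s_{x_k}=s_{k,\,\iota\restriction\dom\bar\pi_k},\qquad
e_\iota\circ s_{y_k}=s_{k,\,\iota\circ\bar\pi_k}.
\end{equation}

Pass to a generic extension. For each $k$, colour $\upsilon$ by the value of the name $s_{k,\upsilon}\tau_k$. These are $r$ colourings, into $\mu$, of increasing tuples of length $\le N$ from $\lambda$. By \ref{comb}(1), applied in the extension, some infinite set is homogeneous for all of them. Let $\iota$ map $J$ increasingly into this set. Being finite, $\iota$ lies in the ground model. By $(*)$, some condition $q$ forces
\[
e_\iota s_{x_k}\tau_k=e_\iota s_{y_k}\tau_k\qquad\text{for all }k<r.
\]

Return to the ground model. As $|U|<\lambda$, we can extend $e_\iota$ to a permutation $e$ of $\lambda$. Then $e^{-1}q$ forces $\dot c(x_k)=\dot c(y_k)$ for all $k$, a contradiction.
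\end{proof}

\subsection{The Model}\label{model}

\begin{proof}[Proof of \ref{pos}(1)]
We start with $V=L$ and make all choices by its canonical well-order.

\smallskip\noindent\emph{Stage A: the systems to be treated.}
Let $\bbY$ be a system with vertex set $\omega$, and let $n<\omega$. Call $(\bbY,n)$ \emph{attainable at $\sigma$} if some $\sigma^+$-closed set forcing forces that there is a $(\sigma,n)$-robust $\bbX\preceq\bbY$. This property is preserved when $\sigma$ decreases.

Let $\mathbf K=\{(\bbY_i,n_i):i<i^*\}$ be the set of pairs which are attainable at every $\sigma$. Choose an infinite $\sigma_*=\sigma_*^{\aleph_0}$ at which no other pair is attainable. Put $\rho=2^{\sigma_*}$.

\smallskip\noindent\emph{Stage B: the forcing.}
We define set forcings $\bbQ_\alpha$ by recursion on all ordinals. Products have full support. Given $\bbQ_\beta$ for $\beta<\alpha$, write $\alpha=\omega\cdot\alpha'+k(\alpha)$ with $k(\alpha)<\omega$, and put
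\[
\bbP_\alpha=\Col(\omega,\rho)\times\prod_{\beta<\alpha}\bbQ_\beta,\qquad
\mu_\alpha=|\bbP_\alpha|,\qquad
\theta_\alpha=\beth_{k(\alpha)}(\mu_\alpha)^+.
\]
By recursion on $i$, choose increasing infinite cardinals $\sigma_i$ for $i\le i^*$ and forcings $\bbR_i$ for $i<i^*$, all depending on $\alpha$, such that:
\begin{enumerate}
\item[(a)] $\sigma_i=\sigma_i^{\theta_\alpha}\ge|\bbP_\alpha\times\prod_{j<i}\bbR_j|$;
\item[(b)] $\bbR_i$ is $\sigma_i^+$-closed;
\item[(c)] $\bbR_i$ forces that there is a $(\sigma_i,n_i)$-robust $\bbX_i\preceq\bbY_i$ whose vertex set is an ordinal $\le\sigma_{i+1}$.
\end{enumerate}
Let $\lambda_\alpha=\sigma_{i^*}^+$ and
\[
\bbQ_\alpha=\prod_{i<i^*}\bbR_i\times\Add(\theta_\alpha,\lambda_\alpha).
\]
Then $\bbQ_\alpha$ is $\theta_\alpha$-closed, and $\mu_\alpha<\theta_\alpha<\lambda_\alpha=\mu_{\alpha+1}$.

Let $W$ be a generic extension by the class product $\bigcup_\alpha\bbP_\alpha$, and let $W_\alpha$ be the intermediate extension by $\bbP_\alpha$. For each $\alpha$, the tail of the product from $\alpha$ on is $\theta_\alpha$-closed. By \ref{easton}(1), $W$ satisfies ZFC and:
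\begin{enumerate}
\item[$(*)_1$] every sequence of ordinals of length $<\theta_\alpha$ in $W$ lies in $W_\alpha$.
\end{enumerate}

\smallskip\noindent\emph{Stage C: strong limit cardinals.}
\begin{enumerate}
\item[$(*)_2$] If $\kappa$ is an uncountable strong limit cardinal of $W$ and $\mu<\kappa$, then there is $\alpha$ with $\mu\le\mu_\alpha$ and $\mu_{\alpha+m}<\kappa$ for all $m<\omega$.
\end{enumerate}
The cardinal $\kappa$ is also a strong limit in $V$. So $\mu_\beta<\kappa$ implies $\theta_\beta<\kappa$. It then implies $\mu_{\beta+1}<\kappa$ as well, because we have added $\mu_{\beta+1}$ subsets of $\theta_\beta$.

Let $\alpha$ be least with $\mu\le\mu_\alpha$. It suffices to check that $\mu_\alpha<\kappa$. For $\alpha=0$, the ordinal $\mu_0=\rho$ is countable in $W$. The successor case was just treated. For limit $\alpha$ we have $\alpha\le\mu$, and so $\mu_\alpha\le(2^\mu)^V<\kappa$.

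\smallskip\noindent\emph{Stage D: the witnesses survive.}
\begin{enumerate}
\item[$(*)_3$] Suppose $\bbY_i$ is an $r$-system and $k(\alpha)\ge N=N(r,n_i)$. Then in $W$, the system $\bbX_i$ added at step $\alpha$ has no good colouring into $\mu_\alpha$.
\end{enumerate}
Let $V'$ be the extension of $V$ by $\prod_{j\ge i}\bbR_j$. This forcing is $\sigma_i^+$-closed and has cardinality $<\lambda_\alpha$. So $V'$ has the same $\Add(\theta_\alpha,\lambda_\alpha)$ as $V$, it satisfies $\sigma_i^{\theta_\alpha}=\sigma_i$, and $\lambda_\alpha$ is still a cardinal there. By \ref{easton}(1), the factor $\prod_{j>i}\bbR_j$ adds no sequences of ordinals of length $\sigma_{i+1}$ over $V^{\bbR_i}$. Hence $\bbX_i$ is $(\sigma_i,n_i)$-robust in $V'$.

The model $W_{\alpha+1}$ is the extension of $V'$ by $\bbS\times\Add(\theta_\alpha,\lambda_\alpha)$, where $\bbS=\bbP_\alpha\times\prod_{j<i}\bbR_j$ has cardinality $\le\sigma_i$.

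By $(*)_1$, $\theta_\alpha$ is a cardinal in $W$. Let $\gamma$ be a cardinal of $V$ with $\mu_\alpha\le\gamma<\theta_\alpha$. Again by $(*)_1$, all subsets of $\gamma$ lie in $W_\alpha$, and counting nice names shows that there are at most $(2^\gamma)^V$ of them. Since $N\le k(\alpha)$, it follows that in $W_{\alpha+1}$,
\[
\beth_N(|\mu_\alpha|)\le(\beth_N(\mu_\alpha))^V<\theta_\alpha\le|\lambda_\alpha|.
\]
By \ref{preserve}, applied in $V'$, the system $\bbX_i$ has no good colouring into $\mu_\alpha$ in $W_{\alpha+1}$. By $(*)_1$ for $\alpha+1$, it has none in $W$.

\smallskip\noindent\emph{Stage E: every system has been treated.}
Write $W=W^-[g]$, where $g$ is generic for $\Col(\omega,\rho)$ and $W^-$ is the extension by the product of the $\bbQ_\alpha$. That product is $\rho^+$-closed. So $W^-$ has no new reals, and it satisfies $\sigma_*^{\aleph_0}=\sigma_*$ and $2^{\sigma_*}=\rho$.

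In $W$, let $\bbX=(X,R)$ have chromatic number $>2^{\aleph_0}$, with $X$ an ordinal. By \ref{basic}(3), $R$ is a countable union of sets $R_p\in W^-$. Since $\rho$ is countable in $W$, \ref{basic}(1) shows that some $\bbX^-=(X,R_p)$ has chromatic number $>\rho$ in $W^-$. By \ref{robust}, $\bbX^-$ is $(\sigma_*,n)$-robust in $W^-$ for some $n$.

The system $\bbX^-$ belongs to the extension of $V$ by some $\prod_{\beta<\alpha}\bbQ_\beta$. It is robust there too, since robustness is downward absolute. Let $\bbY$ be a system on $\omega$ which is a disjoint union of copies of the finite subsystems of $\bbX^-$, with every isomorphism type represented. Then $\bbY\in V$ and $\bbX^-\preceq\bbY\preceq\bbX$. Restricting $\prod_{\beta<\alpha}\bbQ_\beta$ below a suitable condition shows that $(\bbY,n)$ is attainable at $\sigma_*$. So $(\bbY,n)=(\bbY_i,n_i)$ for some $i<i^*$.

Given $\mu$, apply $(*)_2$ to $\kappa=\beth_\omega(\mu)$, computed in $W$. We obtain $\alpha$ with $\mu\le\mu_\alpha$, with $\mu_{\alpha+1}<\kappa$, and with $k(\alpha)$ as large as $(*)_3$ requires. The system $\bbX_i$ added at step $\alpha$ satisfies $\bbX_i\preceq\bbY\preceq\bbX$. It has fewer than $\kappa$ vertices and chromatic number $>\mu$.
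\end{proof}

\begin{remark}
1) Suppose $\kappa$ is inaccessible in $V$ and $\mu_\alpha<\kappa$ for all $\alpha<\kappa$. By $(*)_1$, $\kappa$ stays inaccessible. So if the construction is carried out over $L_\lambda$ with $\lambda$ Mahlo, then \ref{positive} holds in a universe with a proper class of saturated monsters of inaccessible cardinality.

2) We have not determined the answer to \ref{Q}(1) in $L$ itself, nor its answer for simple theories. The theory in \ref{neg} defines an infinite linear order.
\end{remark}

\end{document}
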